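\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\codim{\operatorname{codim}}
\newcommand\coker{\operatorname{coker}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\yy}{\underline y}
\newcommand{\lu}{\underline l}
\newcommand{\HH}{H_{\mathfrak m}}

\begin{document}

\title[Schenzel's extension of Dubreil's theorem]
{A short proof of Schenzel's extension of Dubreil's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

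\begin{abstract}
Schenzel bounded the number of generators of a homogeneous ideal in terms
of its initial degree and the Koszul homology of local cohomology modules.
We derive this bound from one dimension shift and a count of forms in two
variables. The proof needs no spectral sequence, no duality and no strongly
generic linear forms. The same shift gives Schenzel's theorems on
regularity and on graded Betti numbers.
\end{abstract}
\subjclass{Primary 13D45; Secondary 13D02, 14B15}

\maketitle

\section{Introduction}

Let $X \subset \mathbb P^{r-1}_K$ be a subscheme of codimension at least
two, defined by a homogeneous ideal $I$ of $R = K[x_1,\ldots,x_r].$ Write
$\mu$ for the minimal number of generators, $L$ for length, and $a(I)$ for
the least degree of a non-zero form in $I.$ For the ideal of a set of points
in the plane Dubreil \cite{D} proved $\mu(I) \leq a(I)+1.$ In general a
correction term is necessary. Migliore \cite{Mi} found one for subschemes of
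$\mathbb P^3,$ and Martin and Migliore \cite{MM} for equidimensional locally
Cohen-Macaulay subschemes of any projective space. Schenzel
\cite[Theorem 4.1 and Corollary 4.3]{S} removed these restrictions. His
theorem says that, for a system $\yy$ of $r-2$ general linear forms,
\begin{align}
\mu(I) &\leq a(I)+1+\mu(H_1(\yy;R/I)), \label{first}\\
\mu(I) &\leq a(I)+1+\sum_{i=0}^{\dim R/I} L(H_{i+1}(\yy;\HH^i(R/I))),
\label{second}
\end{align}
where all the lengths are finite. This is the main theorem to be proved
here, see \ref{main}.

The proof in \cite{S} uses a spectral sequence for a product of two Koszul
complexes, together with Dubreil's theorem, to obtain \eqref{first}. It
passes to \eqref{second} by the two spectral sequences of a \v Cech--Koszul
double complex. Finiteness comes from local duality and an induction on
dimension, for forms that are generic with respect to every module of
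deficiency. The special case in \cite{MM} is proved without spectral
sequences. It rests on Dubreil's theorem, on an inductive diagram chase
through the sheaf cohomology of the syzygies of $(\yy)$ tensored with $I,$
and on a second induction for finiteness.

Our proof consists of \ref{shift}, \ref{green} and \ref{main}. Its point is
to leave the class of finitely generated modules. The cokernel of
$M \to \bigoplus_k M_{y_k}$ has the local cohomology and the Koszul homology
of $M/\HH^0(M),$ each moved by one place. The required estimate of Koszul
homology then takes a single inductive step, and finiteness is immediate
from the Artinian property of local cohomology. Dubreil's inequality is
proved along the way. The argument also gives slightly more: \eqref{second}
holds over any field, as soon as the line defined by $\yy$ misses $X.$

The tools have predecessors. The sequence \eqref{restrict} is the one used
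in \cite{MM}, and the count in two variables is the classical Hilbert
function argument, cf.\ \cite{DGM}. Dimension shifting, usually through an
injective hull of $M/\HH^0(M),$ is a standard device in local cohomology.
Aghapournahr, Taherizadeh and Vahidi \cite[Section 2]{ATV} point out that
their related results on $\Ext$ modules can be proved by induction in place
of spectral sequences. Our contribution is the reduction of Schenzel's
theorems to these elementary steps.

Section 2 constructs the shift, Section 3 draws the estimate from it, and
Section 4 proves the main theorem. In Section 5 the shift is applied to the
other two principal results of \cite{S}, the formula for the regularity and
the extension of Green's duality theorem \cite{G}.

\section{Shifting Koszul homology and local cohomology}

Let $K$ be any field, $R = K[x_1,\ldots,x_r]$ with its standard grading, and
$\mm = (x_1,\ldots,x_r).$ Modules are graded but need not be finitely
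generated. Thus $L(N) = \dim_K N,$ which may be infinite. For linear forms
$\lu = l_1,\ldots,l_s$ let $H_n(\lu;N)$ denote Koszul homology.

Apart from the long exact sequences, the proof of the main theorem uses
these textbook facts, see \cite[1.6]{BH} and
\cite[Chapters 1, 2, 6, 7]{BS}.
\begin{itemize}
\item $H_n(\lu;N)$ is killed by $(\lu)$ and vanishes for $n > s.$ If $\lu$
is $N$-regular, it vanishes for $n > 0.$
\item Each element of $\HH^i(N)$ is killed by a power of $\mm,$ and
$\HH^i(N) \simeq \HH^i(N/\HH^0(N))$ for $i > 0.$
\item If $N$ is finitely generated, then $\HH^i(N)$ is Artinian, and it
vanishes for $i > \dim N.$
\end{itemize}

\begin{definition}
Call $\lu$ \emph{admissible} for a module $M$ if $\Ann M + (\lu)$ contains a
power of $\mm.$ In this case put
$$
M' = \coker\Big(M \to \bigoplus_{k=1}^s M_{l_k}\Big),
$$
where the components of the map are the localization maps.
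\end{definition}

For finitely generated $M,$ admissibility means $L(M/\lu M) < \infty.$

\begin{lemma} \label{shift}
Let $\lu$ be admissible for $M.$ Then it is admissible for $M',$ there are
isomorphisms $\HH^i(M') \simeq \HH^{i+1}(M)$ for $i \geq 0,$ and for each
$n \in \mathbb Z$ there is an exact sequence
\begin{multline*}
H_{n+2}(\lu;M') \to H_n(\lu;\HH^0(M)) \to H_n(\lu;M) \\
\to H_{n+1}(\lu;M') \to H_{n-1}(\lu;\HH^0(M)).
\end{multline*}
All these maps preserve degrees.
\end{lemma}

\begin{proof}
The first claim holds since $\Ann M \subseteq \Ann M'.$ By admissibility,
the elements of $M$ killed by a power of every $l_k$ are exactly those of
$\HH^0(M).$ With $\overline M = M/\HH^0(M)$ we therefore have an exact
sequence
$$
0 \to \overline M \to \bigoplus_k M_{l_k} \to M' \to 0.
$$
The form $l_k$ acts bijectively on $M_{l_k},$ hence on its Koszul homology
and its local cohomology. Every element of these modules is killed by a
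power of $l_k,$ so they are zero. The connecting maps thus give
$$
\HH^i(M') \simeq \HH^{i+1}(\overline M) \simeq \HH^{i+1}(M), \qquad
H_{n+1}(\lu;M') \simeq H_n(\lu;\overline M).
$$
Substitute the last isomorphism in the Koszul homology sequence of
$0 \to \HH^0(M) \to M \to \overline M \to 0.$
\end{proof}

\section{Lengths of Green modules}

The modules $H_n(\lu;\HH^i(M))$ are called \emph{Green modules} in \cite{S}.
The next lemma contains \cite[Corollary 3.6]{S}, without its assumption of
genericity.

\begin{lemma} \label{green}
Let $\lu$ be admissible for $M.$ For all $n,t \in \mathbb Z,$
$$
\dim_K H_n(\lu;M)_t \leq \sum_{i \geq 0} \dim_K H_{n+i}(\lu;\HH^i(M))_t.
$$
If $M$ is finitely generated, all its Green modules have finite length.
\end{lemma}

\begin{proof}
Use descending induction on $n,$ for all $M$ at once. For $n > s$ the left
side is zero. In general \ref{shift} gives
$$
\dim_K H_n(\lu;M)_t \leq \dim_K H_n(\lu;\HH^0(M))_t
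+ \dim_K H_{n+1}(\lu;M')_t.
$$
Apply the inductive hypothesis to the last term and use
$\HH^i(M') \simeq \HH^{i+1}(M).$ This proves the inequality.

If $M$ is finitely generated, a Green module is Artinian, being a
subquotient of a finite sum of twists of $\HH^i(M).$ It is killed by
$\Ann M + (\lu),$ hence by a power of $\mm.$ So it has finite length.
\end{proof}

\begin{remark} \label{generic}
Theorem 3.4 of \cite{S} also treats systems that are too short to be
admissible. We do not need it, but include a proof for completeness.

In \cite{S}, $\lu$ is \emph{generic} for a finitely generated module $N$ if
no $l_k$ lies in an associated prime $\pp \neq \mm$ of
$N/(l_1,\ldots,l_{k-1})N.$ It is \emph{strongly generic} for a finitely
generated $M$ if it is generic for $M$ and for all
$K^j_M = \Ext^{r-j}_R(M,R(-r)).$ The theorem says that $H_i(\lu;\HH^j(M))$
then has finite length whenever $i < s$ or $s \geq j.$

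By local duality \cite[3.6.19]{BH}, $\HH^j(M)$ is the graded $K$-dual of
$K^j_M.$ Hence $H_i(\lu;\HH^j(M))$ is dual to the Koszul cohomology
$H^i(\lu;K^j_M).$ If this has infinite length, its support contains a
homogeneous prime $\pp \neq \mm.$ Then $(\lu) \subseteq \pp,$ and $\lu$ is a
regular sequence on $(K^j_M)_\pp \neq 0.$ Consequently $i = s$ and
$s \leq \dim (K^j_M)_\pp < \dim K^j_M \leq j,$ as required. The last
inequality holds because $K^j_M$ vanishes at primes of height less than
$r-j.$
\end{remark}

\section{The number of generators}

Let $r \geq 2,$ and let $\yy$ consist of $r-2$ independent linear forms.
Choose coordinates with $\yy = x_3,\ldots,x_r,$ and put $Y = (\yy)$ and
$S = R/Y = K[x_1,x_2].$

\begin{theorem} \label{main}
Let $I$ be a proper homogeneous ideal such that $R/(I+Y)$ has finite length.
Put $a = a(I),$ $d = \dim R/I$ and $T = H_1(\yy;R/I).$
\begin{itemize}
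\item[(a)] If $I_a \not\subseteq Y,$ then $\mu(I) \leq a+1+\mu(T).$
\item[(b)] In every case
$$
\mu(I) - a - 1 \leq L(T) \leq \sum_{i=0}^d L(H_{i+1}(\yy;\HH^i(R/I)))
< \infty.
$$
\end{itemize}
\end{theorem}

Suppose $K$ is infinite and $\codim I \geq 2.$ A general line misses $X$ and
does not lie on a given hypersurface of degree $a.$ So general forms satisfy
both hypotheses, and \eqref{first} and \eqref{second} follow. Moreover, a
system $\yy$ that is generic for $R/I$ in the sense of \ref{generic} cuts
$R/I$ down to finite length, since $r-2 \geq d.$ Thus (b) covers every
strongly generic system.

\begin{proof}
We use the following observation twice. If $V \neq 0$ is a space of forms of
one degree in a polynomial ring, and the ideal $P$ is generated by variables
other than $x_1,$ then
\begin{equation} \label{order}
x_1V \not\subseteq PV.
\end{equation}
Indeed, take $k \geq 0$ maximal with $V \subseteq P^k.$ Then $P^{k+1}$
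contains $PV$ but not $x_1V.$

Put $J = IS,$ which is non-zero, and $b = a(J).$ The Koszul homology
sequence of $0 \to I \to R \to R/I \to 0$ yields the exact sequence
\begin{equation} \label{restrict}
0 \to T \to I/YI \to J \to 0.
\end{equation}
For $t \geq b,$ \eqref{order} gives
$\dim_K S_1J_t > \dim_K x_2J_t = \dim_K J_t.$ Counting generators degree by
degree, we find for large $n$ that
\begin{align*}
\mu(J) &= \dim_K J_b + \sum_{t=b}^{n-1}
\big(\dim_K J_{t+1} - \dim_K S_1J_t\big) \\
&\leq \dim_K J_n - (n-b) \leq b+1.
\end{align*}
Hence $\mu(I) = \mu(I/YI) \leq b+1+\mu(T).$ This proves (a), where $b = a.$

For $a \leq t < b$ we have $T_t = (I/YI)_t.$ So $x_1T_t \neq 0,$ by
\eqref{order} with $V = I_t$ and $P = Y.$ Therefore
$L(T) - \mu(T) = L(\mm T) \geq b-a,$ which gives the first inequality of
(b). The others are \ref{green} for $M = R/I$ and $n = 1,$ summed over all
degrees.
\end{proof}

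The remaining assertion of \cite[Corollary 4.3]{S} follows at once.

\begin{corollary}
In the situation of \ref{main}, suppose that $\HH^i(R/I)$ has finite length
for $i < d.$ Then
$$
\mu(I) \leq a+1+\sum_{i=0}^{d-1} \binom{r-2}{i+1} L(\HH^i(R/I))
+ L(H_{d+1}(\yy;\HH^d(R/I))).
$$
\end{corollary}

\begin{proof}
The module $H_{i+1}(\yy;N)$ is a subquotient of a sum of $\binom{r-2}{i+1}$
twists of $N.$
\end{proof}

\begin{example}
The hypothesis of \ref{main}(a) is the equality $a(I) = a(J),$ which the
proof in \cite{S} also takes from the generic choice of $\yy.$ It cannot be
replaced by the condition on associated primes in \ref{generic}. Let
$r = 3$ and $I = (x_3)+(x_1,x_2)^2.$ That condition is empty here, since
$R/I$ has finite length. But $\mu(I) = 4,$ $a = 1,$ and $T \simeq (R/I)(-1)$
is cyclic.
\end{example}

\section{Green modules and syzygies}

Now take $\lu = x_1,\ldots,x_r.$ This system is admissible for every module
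$N,$ and $H_n(\lu;N) = \Tor^R_n(K,N).$ Put
$e(N) = \sup\{t \mid N_t \neq 0\},$ with $e(0) = -\infty.$

Let $M \neq 0$ be finitely generated of dimension $d,$ and write
$H^i = \HH^i(M).$ Define $M^{(0)} = M$ and $M^{(i+1)} = (M^{(i)})'.$ By
\ref{shift}, $\HH^k(M^{(i)}) \simeq H^{i+k}$ for $i,k \geq 0.$ Given
integers $s$ and $j,$ set
$$
A^i_n = \Tor^R_{n+i}(K,M^{(i)})_{s+j}, \qquad
G^i_n = \Tor^R_{n+i}(K,H^i)_{s+j}.
$$
Applied to $M^{(i)},$ Lemmas \ref{shift} and \ref{green} give an exact
sequence and an implication:
\begin{gather}
A^{i+1}_{s+1} \to G^i_s \to A^i_s \to A^{i+1}_s \to G^i_{s-1},
\label{five} \\
A^i_n \neq 0 \ \Longrightarrow\ G^q_n \neq 0 \text{ for some } q \geq i.
\label{AG}
\end{gather}
The terms of the Koszul complex show that
\begin{equation} \label{GH}
G^q_n \neq 0 \ \Longrightarrow\ n+q \leq r \text{ and }
H^q_{s+j-n-q} \neq 0.
\end{equation}
The sequences of \ref{shift} for all $M^{(i)}$ form an exact couple, but we
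never need to derive it.

The first application is \cite[Theorem 5.2]{S}. For this result another
short proof is known, by local duality and the dual of a minimal free
resolution, see \cite{T} and cf.\ \cite{BCP}.

\begin{theorem}
For every $k \geq 0,$
$$
\max_{0 \leq i \leq k} \{e(H^i)+i\}
= \max_{r-k \leq s \leq r} \{e(\Tor^R_s(K,M))-s\}.
$$
For $k = d$ the left side is the Castelnuovo-Mumford regularity of $M.$
\end{theorem}

\begin{proof}
Suppose $A^0_s = \Tor^R_s(K,M)_{s+j} \neq 0$ with $s \geq r-k.$ By
\eqref{AG} and \eqref{GH}, $H^q_{j-q} \neq 0$ for some $q \leq r-s \leq k.$
So the left side is at least the right side.

Conversely, we may assume that the left side is an integer $j,$ attained at
$i = q.$ Put $s = r-q.$ Then $A^q_s$ is the part of degree $j-q$ of the
socle of $M^{(q)}.$ It is non-zero, because $j-q$ is the top degree of
$\HH^0(M^{(q)}) \simeq H^q.$ For $i < q$ we have $H^i_{j+1-i} = 0,$ and so
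$G^i_{s-1} = 0.$ By \eqref{five} the maps $A^0_s \to \cdots \to A^q_s$ are
onto. Hence $\Tor^R_s(K,M)_{s+j} \neq 0.$
\end{proof}

The second application is \cite[Theorem 5.5]{S}, with a misprint in its
hypothesis corrected, see \ref{misprint}.

\begin{theorem} \label{betti}
Let $j \in \mathbb Z.$ Suppose that, for each $q$ with $H^q_{j-q} \neq 0,$
$$
H^p_{j+1-p} = 0 \text{ for } p < q \quad \text{and} \quad
H^p_{j-1-p} = 0 \text{ for } p > q.
$$
Then for every $s \in \mathbb Z$ there is an isomorphism of vector spaces
$$
\Tor^R_s(K,M)_{s+j} \simeq \bigoplus_{i=0}^{\min\{d,\,r-s\}}
\Tor^R_{s+i}(K,H^i)_{s+j}.
$$
For $s \leq c = r-d,$ the summand with $i = d$ is dual to
$\Tor^R_{c-s}(K,K_M)_{r-s-j},$ where $K_M = K^d_M$ is the canonical module.
\end{theorem}

\begin{proof}
We check that the outer maps of \eqref{five} vanish. If $G^i_s \neq 0,$ the
hypothesis and \eqref{GH} give $G^p_{s+1} = 0$ for all $p > i.$ Then
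$A^{i+1}_{s+1} = 0$ by \eqref{AG}. If $A^{i+1}_s \neq 0,$ then
$G^q_s \neq 0$ for some $q > i,$ and the hypothesis and \eqref{GH} give
$G^i_{s-1} = 0.$ Therefore $A^i_s \simeq G^i_s \oplus A^{i+1}_s$ for all
$i \geq 0.$ The decomposition follows, since $A^i_s = 0$ for $i > r-s$ and
$G^i_s = 0$ for $i > d.$

Finally, $H^d$ is the graded dual of $K_M$ by local duality. So $G^d_s$ is
dual to $H^{s+d}(\lu;K_M)_{-s-j}.$ By the self-duality of the Koszul complex
this space is $H_{c-s}(\lu;K_M)_{r-s-j}.$
\end{proof}

If $H^q_{j-q} = H^q_{j+1-q} = 0$ for all $q < d,$ the hypothesis holds and
only the summand with $i = d$ can survive. This is Green's duality theorem
in the form of \cite[Corollary 5.6]{S}.

\begin{example} \label{misprint}
The arXiv text of \cite[Theorem 5.5]{S} has the degrees $j \pm 1-q$ where
\ref{betti} has $j \pm 1-p.$ Its proof uses the latter, and the change is
necessary. Take $M = K[x_1,x_2]/(x_1^2,x_1x_2)$ and $j = 0.$ Then
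$H^0 \simeq K(-1),$ while $H^1$ has dimension one in each negative degree
and is zero otherwise. The printed hypothesis holds, because $H^0_0 = 0.$
Yet $\Tor^R_1(K,M)_1 = 0$ and $\Tor^R_2(K,H^1)_1 \simeq K.$
\end{example}

\end{document}
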